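\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\At}{\widetilde{\mathbb{A}}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\far}{\mathrm{far}}

\title{The Chow ring of the stack of hyperelliptic curves\\ with at most $4g+5$ marked points}
\author{Claude}
\date{Autonomous unpublished manuscript}

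\begin{document}
\maketitle

\begin{abstract}
We compute the Chow ring with coefficients in $\ZZ[1/2]$ of the stack $\sH_{g,n}$ of $n$-pointed hyperelliptic curves of genus $g$, for all $n\le 4g+5$. It is generated by divisors. The range is optimal: over $\CC$ the rational Chow ring has uncountable dimension as soon as $n\geq 4g+6$. So is the ring of coefficients: for $g\geq 4$ we exhibit a torsion class on $\sH_{g,4g+4}$, of order a power of $2$, which is not a polynomial in divisors.
\end{abstract}

\tableofcontents

\section*{Introduction}

Integral Chow rings of stacks of curves, in the sense of Edidin and Graham \cite{EG}, are known in few cases, and hyperelliptic curves provide an infinite family of them. Vistoli computed the Chow ring of $\sM_2$ in \cite{Vi}. Starting from the presentation in \cite{AV}, his result was extended to the stack $\sH_g$ of smooth hyperelliptic curves of genus $g\geq 2$ by Edidin--Fulghesu, Fulghesu--Viviani and Di Lorenzo \cite{EF,FV,DL}.

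On the stack $\sH_{g,n}$ of hyperelliptic curves with $n$ distinct marked points $p_1,\dots,p_n$, let $\psi_i$ be the cotangent classes, $W_i$ the divisor where $p_i$ is a Weierstrass point, and $Z_{ij}$ the divisor where $p_i$ and $p_j$ are conjugate. The case $n=1$ is the subject of Pernice's paper \cite{Pe}. His relation of degree $2$ was corrected by Landi \cite{La}, and the result reads as follows.

\begin{theorem}[Pernice, Landi]\label{known}
Over a field of characteristic $0$ or greater than $2g+2$,
\[
\CH(\sH_{g,1})=\frac{\ZZ[\psi_1,[W_1]]}{\bigl((4g+2)((g+1)\psi_1-(g-1)[W_1]),\ [W_1]^2+\psi_1[W_1]\bigr)}.
\]
\end{theorem}

Landi also computed the ring for $n=2$, proved that it is generated by divisors for $n\le 2g+3$, and determined it up to the order of one class of degree $2$ for $3\le n\le 2g+2$. With rational coefficients, Canning and Larson \cite{CL} computed it for $n\le 2g+6$. These works need the marked points to impose independent conditions on a linear system. The birational geometry of $\sH_{g,n}$ changes much later: it is uniruled exactly for $n\le 4g+5$ (see Barros--Mullane \cite{BM} and the references there).

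Here we treat this whole range. Put $\Lambda=\ZZ[1/2]$ and
\[
w_i=[W_i],\qquad z_i=\tfrac12(w_i-\psi_i),\qquad t=w_i-(g+1)z_i .
\]
The class $t$ does not depend on $i$.

\begin{theorem}[See Theorems \ref{gen} and \ref{pres}]\label{main}
Let $g\geq 2$ and $1\le n\le 4g+5$.
\begin{enumerate}
\item In any characteristic other than $2$, the quotient of the group $\CH(\sH_{g,n})$ by the subring generated by the $\psi_i$, $[W_i]$ and $[Z_{ij}]$ is killed by $2^{(2g+2)\max(0,\,n-2g-3)}$.
\item In characteristic $0$ or greater than $2g+2$,
\[
\CH(\sH_{g,n})\otimes\Lambda=
\frac{\Lambda[t,z_1,\dots,z_n]}{\bigl((2g+1)t,\ w_i(w_i-z_i),\ z_i^2-z_j^2,\ (z_i+z_j)w_i,\ (z_i+z_j)(z_i+z_l)\bigr)},
\]
where $w_i=t+(g+1)z_i$ and $i,j,l$ run over distinct indices.
\end{enumerate}
\end{theorem}

\begin{corollary}[See Lemma \ref{alg}]\label{cor}
In the situation of part 2, if $5\le n\le 4g+5$, then
\[
\CH^i(\sH_{g,n})\otimes\Lambda\simeq
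\begin{cases}
\Lambda^n\oplus\Lambda/(2g+1)& i=1,\\
\Lambda/\bigl((g+1)(2g+1)\bigr)& i=2,\\
0& i\geq 3.
\end{cases}
\]
\end{corollary}

One would like to have more points, and generation by divisors over $\ZZ$. Neither is possible.

\begin{theorem}[See Theorems \ref{big} and \ref{tors}]\label{sharp}
\leavevmode
\begin{enumerate}
\item Over $\CC$, if $g\geq 2$ and $n\geq 4g+6$, then $\CH^{6g+5}(\sH_{g,n})\otimes\QQ$ has uncountable dimension.
\item In characteristic $0$, if $g\geq 4$ and $n\in\{4g+4,4g+5\}$, then $\CH^{3g+1}(\sH_{g,n})$ contains a class of order a power of $2$ which is not a polynomial in divisor classes.
\end{enumerate}
\end{theorem}

For instance, the rational Chow ring of $\sM_{2,n}$ over $\CC$ is tautological if and only if $n\le 13$. We do not determine the $2$-primary torsion of $\CH(\sH_{g,n})$, nor the least $n$ for which the integral ring stops being generated by divisors.

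The strategy is as follows. In Section \ref{s1} we describe the complement of the $Z_{ij}$ by the equations $y_i^2=f(x_i)$, where $f$ is a binary form of degree $2g+2$. These define an affine space over $\sM_{0,n}$ only when $n\le 2g+3$. However, two solutions can be multiplied, and the product solves the same equations in degree $4g+4$, which define an affine space when $n\le 4g+5$. In Section \ref{s2} we pull back the locus of squares along this multiplication and obtain a decomposition of the diagonal, hence the generators. The relations are found in Section \ref{s3}. Sections \ref{s4} and \ref{s5} prove the two parts of Theorem \ref{sharp}. The torsion class is that of a locus of curves with an extra involution. Such loci, and their restriction to the boundary, were used to produce non-tautological rational classes by Graber and Pandharipande \cite{GP}, and in combination with holomorphic forms in \cite{ACC}. Our class vanishes rationally, and we detect it by a divisibility argument in lower genus.

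\section{Description of $\sH_{g,n}^{\far}$ as a quotient stack}\label{s1}

We work over a field $k$ of characteristic other than $2$. We fix $g\geq 2$ and put $N=2g+2$. As in \cite{La}, we write $\sH_{g,n}^{\far}$ for the complement of all the $Z_{ij}$. We write $V_{g,n}\subset\sH_{g,n}^{\far}$ for the complement of all the $W_i$. Let $\sigma_i$ be the operation which replaces $p_i$ by its conjugate.

Let $\Af(d)$ be the space of binary forms of degree $d$. Suppose $n\geq 3$ and put $M=\sM_{0,n}$. This is an open subset of an affine space, so $\CH(M)=\ZZ$. Choose lifts $x_i\colon M\to\Af^2\setminus 0$ of the marked points, and define
\[
\At_n(d)=\{(x,f,y)\in M\times\Af(d)\times\Af^n \mid y_i^2=f(x_i)\text{ for all }i\}.
\]
The group $\Gm$ acts by $\lambda\cdot(x,f,y)=(x,\lambda^2f,\lambda y)$. Let $\mathcal O(1)$ be the line bundle on the quotient of which the $y_i$ are sections, and let $w$ be its first Chern class.

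For a family in $\sH_{g,n}^{\far}$, the images of the first three sections identify the quotient by the hyperelliptic involution with $\PP^1$. The double cover is then given by a square-free form $f$ with values in the square of a line bundle on the base, and $p_i$ is given by a square root of $f(x_i)$. Therefore, as in \cite{Pe,La}, the stack $\sH_{g,n}^{\far}$ is the open substack of $[\At_n(N)/\Gm]$ where $f$ is square-free. The divisor $W_i$ has equation $y_i=0$ and class $w$. In particular $V_{g,n}$ is a smooth variety.

\begin{lemma}\label{model}
\leavevmode
\begin{enumerate}
\item If $n\le d+1$, then $\At_n(d)\simeq M\times\Af^{d+1}$. The coordinates are $y_1,\dots,y_n$, of weight $1$, and $d+1-n$ others of weight $2$.
\item If $n\geq d+1$, the quotient $X_d$ of the locus $f\neq0$ in $\At_n(d)$ by $\Gm$ is a closed subscheme of $M\times\PP^{n-1}$. The fibres of $\varpi\colon X_d\to M$ are smooth complete intersections of $n-d-1$ quadrics, of dimension $d$.
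\end{enumerate}
\end{lemma}

\begin{proof}
Any $d+1$ or fewer of the linear forms $f\mapsto f(x_i)$ are independent. In the first case, Lagrange interpolation completes them to a system of coordinates on $\Af(d)$ over $M$. In the second case $f$ is determined by its values, which are subject to $n-d-1$ linear conditions. At most $d$ of the $y_i$ vanish when $f\ne 0$, so the Jacobian criterion gives smoothness.
\end{proof}

\begin{lemma}[Pernice, Landi]\label{small}
If $1\le n\le N+1$, the ring $\CH(\sH_{g,n}^{\far})$ is generated by $[W_1]$ and $\psi_1$.
\end{lemma}

\begin{proof}
For $n\geq 3$ this follows from the first part of Lemma \ref{model}. For $n\le 2$, place $p_1$ over $x=0$ and $p_2$, if present, over $x=\infty$. Then $\sH_{g,n}^{\far}$ is a quotient of an open subset of a representation of the torus $(x,y)\mapsto(\alpha x,\beta y)$. The group is this torus if $n=2$, and a split extension of it by $\mathbb G_a$ if $n=1$ (see \cite[Section 1]{La}). So the Chow ring is generated by the two characters $\alpha$ and $\beta$, whose classes are, up to sign, $[W_1]-\psi_1$ and $[W_1]$.
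\end{proof}

\section{Generators of the Chow ring}\label{s2}

Suppose $N+1\le n\le 2N+1=4g+5$. Write $X=X_N$ and $U=\sH_{g,n}^{\far}\subset X$. Let $\Gamma\subset X\times_MU$ be the graph of the inclusion, and let $w'$ and $w''$ be the pullbacks of $w$ from the two factors.

\begin{proposition}\label{diag}
In $\CH^N(X\times_MU)$ we have
\[
2^N[\Gamma]=2^{2N+1-n}(w'+w'')^N.
\]
\end{proposition}

\begin{proof}
Consider the multiplication
\[
\At_n(N)\times_M\At_n(N)\longrightarrow\At_n(2N),\qquad \bigl((f,y),(f',y')\bigr)\longmapsto\bigl(ff',(y_iy_i')_i\bigr).
\]
It is equivariant for the product $\Gm\times\Gm\to\Gm$. Hence it induces a morphism $\mu\colon X\times_MU\to[\At_n(2N)/\Gm]$ with $\mu^*w=w'+w''$.

Let $L\subset\At_n(2N)$ be the locus of the points $(u^2,(u(x_i))_i)$ with $u\in\Af(N)$. Since $n\le 2N+1$, we may use on $\At_n(2N)$ the coordinates of Lemma \ref{model}. The condition that $y$ be the vector of values of a form $u$ of degree $N$ consists of $n-N-1$ linear equations. When it holds, $u$ is a linear function of $y$. On $L$, each of the $2N+1-n$ coordinates of weight $2$ is then a prescribed quadratic form in $y$. So $[L/\Gm]$ is the zero locus of a section of the vector bundle
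\[
\mathcal E=\mathcal O(1)^{\oplus(n-N-1)}\oplus\mathcal O(2)^{\oplus(2N+1-n)},
\]
which has rank $N$.

We claim that $\mu^{-1}[L/\Gm]=\Gamma$ as sets. Clearly $\Gamma$ maps to $[L/\Gm]$. Conversely, suppose that $ff'=u^2$ and $y_iy'_i=u(x_i)$ at a geometric point of $X\times_MU$. The form $f'$ is square-free and has the same degree as $u$, so $u=\lambda f'$ for some $\lambda\ne0$, and $f=\lambda^2f'$. Then $y_i^2=\lambda^2y_i'^2$ and $y_iy_i'=\lambda y_i'^2$, whence $(y_i-\lambda y_i')^2=0$. This proves the claim.

Now $\Gamma$ is irreducible of codimension $N$. Therefore
\[
m[\Gamma]=c_N(\mu^*\mathcal E)=2^{2N+1-n}(w'+w'')^N
\]
for some integer $m$. The fibres of $X\to M$ have degree $2^{n-N-1}$, so pushing forward to $U$ gives $m=2^N$.
\end{proof}

We use this identity in the manner of Bloch and Srinivas \cite{BS}.

\begin{corollary}\label{fargen}
If $N+1\le n\le 4g+5$, then $2^N\CH^i(\sH_{g,n}^{\far})\subset\ZZ\,[W_1]^i$ for all $i$.
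\end{corollary}

\begin{proof}
Every class on $U$ is the restriction of some $\alpha\in\CH^i(X)$. Multiply the identity of Proposition \ref{diag} by the pullback of $\alpha$, and push forward along the proper map $X\times_MU\to U$. We get
\[
2^N\alpha|_U=2^{2N+1-n}\sum_{j=0}^N\binom Nj\,w^j\cdot\varpi^*\varpi_*(w^{N-j}\alpha)\big|_U .
\]
The class $\varpi_*(w^{N-j}\alpha)$ lies in $\CH^{i-j}(M)$. It is an integer if $j=i$, and zero otherwise.
\end{proof}

We put back the divisors $Z_{ij}$ by the induction used in \cite{CL,La}. Let $R_n\subset\CH(\sH_{g,n})$ be the subring generated by the $\psi_i$, $[W_i]$ and $[Z_{ij}]$, and put $e(n)=N\max(0,n-N-1)$.

\begin{theorem}\label{gen}
If $1\le n\le 4g+5$, then $2^{e(n)}\CH(\sH_{g,n})\subset R_n$.
\end{theorem}

\begin{proof}
For $n=1$ this is Lemma \ref{small}. Let $n\geq 2$ and $\alpha\in\CH(\sH_{g,n})$. By Lemma \ref{small}, Corollary \ref{fargen} and the localization sequence, $2^{e(n)-e(n-1)}\alpha$ is the sum of an element of $R_n$ and of classes supported on the $Z_{ij}$. Forgetting $p_j$ identifies $Z_{ij}$ with the open substack $\sH_{g,n-1}\setminus W_i$. Hence every class supported on $Z_{ij}$ is the product of $[Z_{ij}]$ and a pullback from $\sH_{g,n-1}$. Since $R_{n-1}$ pulls back into $R_n$, we conclude by induction.
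\end{proof}

\section{Description of the Chow ring of $\sH_{g,n}$}\label{s3}

In this section the characteristic is $0$ or greater than $2g+2$, and $A(-)=\CH(-)\otimes\Lambda$. Let $\sC\to\sP\to\sH_g$ be the universal curve and its quotient by the hyperelliptic involution. Let $\sC^n$ and $\sP^n$ be their fibre powers over $\sH_g$. Thus $\sH_{g,n}$ is the complement in $\sC^n$ of the diagonals $\Delta_{ij}$. The divisors $W_i$ and $Z_{ij}$ are defined on all of $\sC^n$.

By the Hurwitz formula, $2z_i$ is the pullback of the class of the relative tangent bundle of $\sP$, while $2w_i$ is the pullback of the class of the branch divisor. So we may regard $z_i$ and $w_i$ as classes on $\sP^n$. The class $2w_i-2(g+1)z_i$ has degree zero on the fibres of $\sP$, so it comes from $\sH_g$. This shows that $t$ is independent of $i$.

Let $Q_n$ be the quotient of $\Lambda[t,z_1,\dots,z_n]$ by the relations
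\begin{gather}
(2g+1)t=0,\qquad w_i(w_i-z_i)=0,\qquad z_i^2=z_j^2,\label{R1}\\
(z_i+z_j)w_i=0,\qquad (z_i+z_j)(z_i+z_l)=0,\label{R2}
\end{gather}
where $w_i=t+(g+1)z_i$ and $i,j,l$ are distinct. Given the first relation, the second one says that $t^2=-g(g+1)z_i^2$.

\begin{lemma}\label{Pn}
The ring $A(\sP^n)$ is the quotient of $\Lambda[t,z_1,\dots,z_n]$ by \eqref{R1}, and it injects into $A(\sC^n)$. Moreover $[\Delta_{ij}]+[Z_{ij}]=z_i+z_j$.
\end{lemma}

\begin{proof}
The map $\sC^n\to\sP^n$ is finite and flat of degree $2^n$, which gives the injectivity. For $n=1$ the presentation is then Theorem \ref{known}, rewritten in terms of $t$ and $z_1$. The diagonal of $\sP^2$ has class $z_1+z_2$. Indeed, twice the difference is the class of a line bundle which is trivial both on the fibres of the first projection and on the diagonal. This gives the last formula and the relation $(z_i+z_j)(z_i-z_j)=0$. Finally, for $n\geq 2$ the map $\sP^n\to\sP^{n-1}$ is a $\PP^1$-bundle with a section of class $z_1+z_n$. So $A(\sP^n)$ is free over $A(\sP^{n-1})$ with basis $1,z_n$.
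\end{proof}

On $\sH_{g,n}$ the divisor $Z_{ij}$ has class $z_i+z_j$, and it is disjoint from $W_i$ and from $Z_{il}$. Hence we have a homomorphism $Q_n\to A(\sH_{g,n})$ for every $n$.

\begin{lemma}\label{alg}
\leavevmode
\begin{enumerate}
\item If $n\geq 5$, then $Q_n^2\simeq\Lambda/((g+1)(2g+1))$, generated by $z_1z_2$, and $Q_n^d=0$ for $d\geq3$.
\item The map $Q_4^d\to A^d(\sH_{g,4})$ is injective for $d\geq 3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n\geq 4$, let $i,j,l,m$ be distinct, and put $c=z_i^2$. The relations \eqref{R2} read
\begin{equation}\label{R2bis}
t(z_i+z_j)=-(g+1)(c+z_iz_j),\qquad c+z_iz_j+z_iz_l+z_jz_l=0 .
\end{equation}
Add the second relation for the triples $ijl$ and $ijm$, and subtract it for $ilm$ and $jlm$. This gives $z_iz_j=z_lz_m$. Consequently
\begin{equation}\label{cubic}
z_iz_jz_l=cz_m,\qquad c(z_i+z_j+z_l+z_m)=0 .
\end{equation}
It also follows that $t(z_i+z_j)=t(z_l+z_m)$, so $tz_i$ is independent of $i$. Multiplying the second relation of \eqref{R2bis} by $t$ gives $tz_iz_j=tc=0$. Multiplying the first one by $z_i$ then gives $(g+1)c(z_i+z_j)=0$ for all $i\neq j$, so $(g+1)cz_i=0$. Since $t^2=-g(g+1)c$, we conclude that $tQ_n^2=0$, and that $Q_n^3$ is spanned by the $cz_i$ and killed by $g+1$.

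Suppose $n\geq5$. By \eqref{cubic} all the $cz_i$ are equal, hence zero, and $Q_n^3=0$. All the products $z_iz_j$ are equal to one element $a$, and
\[
c=-3a,\qquad tz_i=(g+1)a,\qquad t^2=3g(g+1)a .
\]
After these substitutions the relation $(2g+1)tz_i$ becomes $(2g+1)(g+1)a$, and every other relation of degree $2$ becomes a multiple of it. This proves the first part.

Suppose $n=4$ and $d\geq 3$. Then $Q_4^d$ is killed by $g+1$ and generated by three elements: a power of $c$ times $z_1,z_2,z_3$ if $d$ is odd, and a power of $c$ times $z_1z_2,z_1z_3,z_1z_4$ if $d$ is even. The group $\mu_{g+1}$ acts on the curve $y^2=x^{2g+2}+1$ by scaling $x$, and it fixes the four points over $0$ and $\infty$. For $j=2,3,4$, label these points so that $p_1$ and $p_j$ lie over $0$. We get three maps $\mathrm B\mu_{g+1}\to\sH_{g,4}$. The class $2z_i$ pulls back to the generator $\xi$ of $A(\mathrm B\mu_{g+1})=\Lambda[\xi]/((g+1)\xi)$ if $p_i$ lies over $0$, and to $-\xi$ otherwise. So $(2z_1)^{d-1}(z_1+z_j)$ pulls back to $\xi^d$ under the map indexed by $j$, and to zero under the other two. The composite $Q_4^d\to A^d(\sH_{g,4})\to(\Lambda/(g+1))^3$ is therefore surjective, and by counting elements it is bijective.
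\end{proof}

\begin{theorem}\label{pres}
If $1\le n\le 4g+5$, the map $Q_n\to A(\sH_{g,n})$ is an isomorphism.
\end{theorem}

\begin{proof}
It is surjective by Theorem \ref{gen}. By Lemma \ref{alg}, it remains to prove injectivity in degree $d$ when $n\le 3$ or $d\le 2$.

Put $\delta_{ij}=[\Delta_{ij}]-[Z_{ij}]\in A(\sC^n)$. Each diagonal is a section of a projection $\sC^n\to\sC^{n-1}$, so a class supported on $\Delta_{ij}$ is the product of $[\Delta_{ij}]$ and a pullback. By Theorem \ref{gen} and induction, $A(\sC^n)$ is generated by $t$, the $z_i$ and the $\delta_{ij}$. Moreover $A(\sH_{g,n})$ is its quotient by the classes $2[\Delta_{ij}]=\delta_{ij}+z_i+z_j$. Define a homomorphism from the polynomial ring
\[
\varepsilon\colon\Lambda[t,z_i,\delta_{ij}]\longrightarrow Q_n,\qquad\delta_{ij}\longmapsto-(z_i+z_j).
\]
It is enough to show that $\varepsilon(F)=0$ for every homogeneous polynomial $F$ of degree $d$ which vanishes in $A(\sC^n)$.

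On $\Delta_{ij}$ we have $z_j=z_i$, $\delta_{jl}=\delta_{il}$ and $[Z_{ij}]=w_i$, hence $\delta_{ij}=2(z_i-w_i)$. Applying $\sigma_j$ gives the corresponding formulas on $Z_{ij}$. We obtain the following relations in $A(\sC^n)$ (compare \cite{Ta} for rational coefficients):
\[
\delta_{ij}(z_i-z_j)=0,\quad \delta_{ij}w_i=0,\quad \delta_{ij}^2=2(z_i+z_j)(z_i-w_i),\quad \delta_{ij}\delta_{il}=(z_i+z_j)\delta_{jl}.
\]
All of them are respected by $\varepsilon$. We may thus assume that in each monomial of $F$ the factors $\delta_{ij}$ have disjoint pairs of indices. The involution $\sigma_i$ changes the sign of the $\delta_{ij}$ and fixes the other generators. Decomposing into eigenspaces, we may also assume that these pairs cover the same set $S$ in all the monomials. There are three cases.

If $S$ is empty, $F$ is a consequence of \eqref{R1} by Lemma \ref{Pn}.

If $S=\{i,j\}$, then $F=G\delta_{ij}$, and we regard $G$ as an element of $A(\sP^n)$. Let $J\subset A(\sP^n)$ be the ideal $(z_i-z_j,w_i)$. Restricting $F$ to $\Delta_{ij}\simeq\sC^{n-1}$ and using Lemma \ref{Pn}, we find $z_iG\in J$. The quotient $A(\sP^n)/J$ is free over $\Lambda[z_i]/((2g+1)(g+1)z_i)$, with basis the square-free monomials $z_I$ in the variables other than $z_i,z_j$. In this base ring the annihilator of $z_i$ consists of constants. Hence $G\equiv\sum c_Iz_I$ modulo $J$, with $c_I\in\Lambda$. Since $J\delta_{ij}=0$, we get $\sum c_Iz_I\delta_{ij}=0$. On a geometric fibre $C^n$ the classes $z_I\delta_{ij}$ are numerically independent, because $\delta_{ij}^2$ has degree $-8g$ on $C^2$. Therefore $G\in J$, and $\varepsilon(F)=0$.

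In the remaining case $|S|=4$ and $d=2$, and $F$ is a combination with constant coefficients of the three products $\delta_{ij}\delta_{lm}$. Their intersection matrix on $C^4$ has diagonal entries $64g^2$ and other entries $-32g$. It is nonsingular for $g\geq2$, so $F=0$.
\end{proof}

\section{More than $4g+5$ points}\label{s4}

We first show that a class on $V_{g,n}$ survives the addition of marked points.

\begin{lemma}\label{add}
For $n\geq3$, the pullback $\CH(V_{g,n})\to\CH(V_{g,n+1})$ has a left inverse.
\end{lemma}

\begin{proof}
In the universal curve over $V_{g,n}$, let $D\simeq V_{g,n}$ be the section $p_{n+1}=p_1$. Then $V'=V_{g,n+1}\cup D$ is open. The normal bundle of $D$ has class $-\psi_1$. This class vanishes on $V_{g,n}$, because $[W_1]-\psi_1$ comes from $\sM_{0,n}$. So the restriction $\CH(V')\to\CH(D)$ kills the classes supported on $D$, and factors through $\CH(V_{g,n+1})$. The induced map is the required left inverse.
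\end{proof}

From now on $k=\CC$, unless otherwise stated. For a smooth variety $T$ of dimension $e$, with smooth compactification $\overline T$, put $\Omega(T)=H^0(\overline T,\Omega^e)$. This is the space of square-integrable rational $e$-forms on $T$, and it does not change if we shrink $T$.

\begin{lemma}\label{act}
A class $\Psi\in\CH^e(T\times T)\otimes\QQ$ defines an endomorphism of $\Omega(T)$, which depends only on the image of $\Psi$ in $H^{2e}(T\times T,\QQ)$. If $\Psi$ comes from $\CH^e(T\times T)$, the eigenvalues of this endomorphism are algebraic integers.
\end{lemma}

\begin{proof}
Extend $\Psi$ to a correspondence $\overline\Psi$ on $\overline T$. It acts on $\Omega(T)$ through its component in $H^{0,e}\otimes H^{e,0}$. The kernel $K$ of $H^e(\overline T)\to H^e(T)$ is a Hodge substructure supported on a divisor, so it has no part of type $(e,0)$ or $(0,e)$. If $\Psi$ vanishes in the cohomology of $T\times T$, then the component of $\overline\Psi$ in $H^e\otimes H^e$ lies in $K\otimes H^e+H^e\otimes K$, and the action is zero. If $\Psi$ is integral, we may choose $\overline\Psi$ integral, and it then preserves the image of $H^e(\overline T,\ZZ)$ in $H^e(\overline T,\CC)$.
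\end{proof}

For $\gamma\geq 1$ and $m\geq3$, let $T_{\gamma,m}$ be the moduli space of curves $y^2=f(x)$, with $f$ monic and square-free of degree $2\gamma+1$, together with $m$ points $(x_i,y_i)$ such that the $x_i$ are distinct and the $y_i$ are nonzero. It is the quotient of the space of such $(f,x,y)$ by the free action of the substitutions $x\mapsto\lambda^2x+b$, $y\mapsto\lambda^{2\gamma+1}y$. For $\gamma\geq2$ it is the finite cover of $V_{\gamma,m}$ obtained by choosing a Weierstrass point.

Pluricanonical forms on $\sH_{g,4g+6}$ are constructed in \cite{BM}, also by working on a moduli space of pointed rational curves. We need canonical forms, which we write down explicitly. For $\gamma=1,2$ and $m=4\gamma+6$ they are the well-known forms on $\overline{\sM}_{1,11}$ and $\overline{\sM}_{2,14}$ (see \cite{FP}).

\begin{proposition}\label{forms}
We have $\Omega(T_{\gamma,4\gamma+6})\neq0$ for $\gamma\geq1$. For $\gamma\geq2$ we also have $\Omega(T_{\gamma,4\gamma+4})\neq0$ and $\Omega(V_{\gamma,4\gamma+6})\neq0$.
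\end{proposition}

\begin{proof}
Let $m=4\gamma+6$ or $m=4\gamma+4$. Divide the last $4\gamma$ of the variables $x_i$ into four blocks of size $\gamma$, and call the first six (respectively four) variables the remainder. Let $c(x)$ be the product of the Vandermonde determinants of the four blocks and of
\[
\bigl((x_1-x_2)(x_3-x_4)(x_5-x_6)\bigr)^{\gamma-1},\qquad\text{respectively}\qquad(x_1-x_2)^{\gamma-2}.
\]
Write $df$ for the wedge product of the differentials of the variable coefficients of $f$, and consider
\begin{equation}\label{form}
c(x)\,df\wedge\frac{dx_1}{y_1}\wedge\dots\wedge\frac{dx_m}{y_m}.
\end{equation}
In terms of the roots $a_j$ of $f$, we have $df=\pm\prod_{j<l}(a_j-a_l)\bigwedge_j da_j$ and $y_i^2=\prod_j(x_i-a_j)$.

Let $I$ be a set consisting of $p$ of the $a_j$ and $q$ of the $x_i$, with $p+q\geq2$. Let $b(I)$ be the number of linear factors of $c$, counted with multiplicity, which involve only elements of $I$. Put
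\[
\nu(I)=b(I)+\binom p2-\frac{pq}2+p+q-1 .
\]
We claim that $\nu(I)\geq0$, with equality exactly when $I$ is the full set. This is clear if $p\le1$. Otherwise put $u=p/2-1$, so that $0\le u\le\gamma-\frac12$ and
\[
\nu(I)=(2u+1)(u+2)-\bigl(uq-b(I)\bigr).
\]
A block which has $q'$ elements in $I$ contributes $uq'-\binom{q'}2\le(2u+1)^2/8$ to $uq-b(I)$, with equality exactly when $q'=u+\frac12$. The remainder contributes at most $3\max(u,2u-\gamma+1)$, respectively $\max(3u,4u-\gamma+2)$. In both cases its contribution is at most $3u+\frac32$, with equality exactly when $u=\gamma-\frac12$ and $I$ contains the whole remainder. The claim follows, since
\[
4\cdot\frac{(2u+1)^2}8+3u+\frac32=(2u+1)(u+2).
\]

The form \eqref{form} is invariant under translations. The equality $\nu=0$ for the full set says that its contraction with the translation vector field is invariant under scaling. Contracting with both vector fields, we thus obtain a nonzero top form $\omega$ on $T_{\gamma,m}$. After ordering the roots, $\omega^{\otimes2}$ is the pullback of a bicanonical form on the space $\sM_{0,2\gamma+2+m}$ of configurations $(a_j,x_i,\infty)$, where it has no zeros or poles. The boundary of $\overline{\sM}_{0,2\gamma+2+m}$ has normal crossings, and its components correspond to the collisions of the proper subsets $I$. If $s$ is a local equation of such a component, the differences of elements of $I$ vanish like $s$, and the Euclidean volume form vanishes like $s^{p+q-2}$. So the bicanonical form has order $2\nu(I)-2>-2$ along this component. Hence $\omega$ is square-integrable.

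Finally let $m=4\gamma+6$ and $\gamma\geq2$. Read \eqref{form} with $f$ an arbitrary polynomial of degree at most $2\gamma+2$. Every $x_i$ occurs in exactly $\gamma-1$ factors of $c$, so this form is invariant under $\mathrm{SL}_2$. It is invariant under $(f,y)\mapsto(\lambda^2f,\lambda y)$ because $m=2(2\gamma+3)$. Contracting with a basis of the Lie algebra of the unimodular group $\mathrm{SL}_2\times\Gm$ gives a top form on $V_{\gamma,m}$. Consider the locus where the two leading coefficients of $f$ are $(0,1)$. There the vector fields of $\Gm$ and of $x\mapsto x/(1+\epsilon x)$ move these coefficients in the directions $(0,2)$ and $(\pm1,*)$, whose determinant is a nonzero constant. So the pullback of our form to $T_{\gamma,m}$ is a nonzero constant multiple of $\omega$, and the form is square-integrable.
\end{proof}

\begin{theorem}\label{big}
If $n\geq4g+6$, then $\CH^{6g+5}(\sH_{g,n})\otimes\QQ$ has uncountable dimension.
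\end{theorem}

\begin{proof}
By localization and Lemma \ref{add}, it is enough to treat zero-cycles on $T=V_{g,4g+6}$, which has dimension $6g+5$. We follow \cite{BS}. Suppose that $\CH_0(T)\otimes\QQ$ has countable dimension. Then it is spanned by points defined over a countable algebraically closed field $k_0\subset\CC$. Embed $K=k_0(T)$ in $\CC$ over $k_0$. The kernel of $\CH_0(T_K)\to\CH_0(T_\CC)$ is torsion, so the generic point is equal in $\CH_0(T_K)\otimes\QQ$ to a cycle defined over $k_0$. Spreading out, we find a dense open $T'\subset T$ whose diagonal vanishes in $\CH(T'\times T')\otimes\QQ$. The diagonal acts as the identity on $\Omega(T')$, so $\Omega(T)=0$ by Lemma \ref{act}. This contradicts Proposition \ref{forms}.
\end{proof}

\section{A torsion class which is not a polynomial in divisors}\label{s5}

In this last section $g\geq4$ and $n=2N=4g+4$. Let $\kappa$ be the relabelling which exchanges the marked points $i$ and $N+i$ for all $i\le N$. Let $B\subset V_{g,n}$ be its fixed locus. It parametrizes the curves with an involution exchanging $p_i$ and $p_{N+i}$ for all $i$.

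\begin{theorem}\label{tors}
Over any field of characteristic $0$, the class $[B]\in\CH^{3g+1}(V_{g,4g+4})$ is not zero.
\end{theorem}

This implies the second part of Theorem \ref{sharp}. Indeed, for $m\geq3$ the Picard group of $\sH_{g,m}$ is generated by the $[Z_{ij}]$ and $[W_1]$, by a theorem of Landi recalled in \cite[Section 1.2]{La}. So every homogeneous polynomial of positive degree in divisor classes vanishes on $V_{g,m}$. The class of the closure of $B$ in $\sH_{g,4g+4}$ is therefore not such a polynomial, and by Lemma \ref{add} neither is its pullback to $\sH_{g,4g+5}$. Both classes are killed by a power of $2$, by Corollary \ref{cor}.

A rational equivalence is defined over a finitely generated field, so it is enough to prove Theorem \ref{tors} over $\CC$. We will show that the vanishing of $[B]$ makes the analogous class in lower genus divisible by $2$, and then that this is impossible. Put
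\[
r=\begin{cases}1&\text{if $g$ is odd,}\\2&\text{if $g$ is even,}\end{cases}\qquad
\gamma=\frac{g-r}2,\qquad \ell=N-2r=4\gamma+2 .
\]
Either $N=4\gamma+4$ and $\gamma\geq2$, or $N=4\gamma+6$ and $\gamma\geq1$. In both cases $\Omega(T_{\gamma,N})\neq0$ by Proposition \ref{forms}.

We use the varieties $X_d\to M=\sM_{0,n}$ of Lemma \ref{model} for all even $d\le N$, with $n$ fixed. Let $X_d^\circ$ be the open subset where $f$ is square-free and no $y_i$ vanishes. Thus $X_N^\circ=V_{g,n}$ and $X_\ell^\circ=V_{2\gamma,n}$.

The fixed locus $M^\kappa$ is smooth and connected, of codimension $N-2$. At each of its points there is an affine coordinate on $\PP^1$ in which $x_{N+i}=-x_i$. Let $B_d\subset X_d$ be the locus lying over $M^\kappa$ on which, in such a coordinate, $f$ is even and $y_{N+i}=\epsilon y_i$ for all $i$, with one common sign $\epsilon=\pm1$. It is smooth and proper over $M^\kappa$, with fibres of dimension $d/2$. For $d=N$ and $d=\ell$, its intersection with $X_d^\circ$ is the fixed locus of $\kappa$. In particular $B$ has codimension $N-2+N/2=3g+1$.

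We also need the squaring maps which give the Chow envelopes of \cite{Vi,EF,Pe}:
\[
\pi_s\colon\PP^s\times X_d\longrightarrow X_{d+2s},\qquad\bigl(u,(f,y)\bigr)\longmapsto\bigl(u^2f,(u(x_i)y_i)_i\bigr).
\]
Put $E_s=\pi_{s*}\mathrm{pr}_2^*$ and $F_s=\mathrm{pr}_{2*}\pi_s^*$. These operators act on integral Chow groups, on cohomology, and on the homology of the fibres over $M$. They commute with the $\sigma_i$, which change the signs of the $y_i$. For a class $\alpha$ with rational coefficients, we write $\alpha^-=\prod_i\frac{1-\sigma_i}2\,\alpha$.

Fix $x\in M$ and put $\HH_d=H_*(X_{d,x},\QQ)^-$. The description of this space in the next proof is due to Terasoma \cite{Te}. We recall it in order to keep track of the powers of $2$.

\begin{lemma}\label{fibre}
The space $\HH_d$ is concentrated in degree $d$, and $E_1\colon\HH_{\ell-2}\to\HH_\ell$ is injective. Moreover the following congruences hold in $\HH_\ell$ modulo $E_1\HH_{\ell-2}$, with constants independent of $x$.
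\begin{enumerate}
\item On $\HH_{N-2s}$ we have $F_rE_s\equiv0$ if $s>r$, and $F_rE_s\equiv c_sF_{r-s}$ with $c_s\in2^{r+1}\ZZ$ if $1\le s\le r$.
\item If $x\in M^\kappa$, then $F_r[B_{N,x}]^-\equiv\pm2^r[B_{\ell,x}]^-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y_d$ be the double cover of $\PP^d=\PP(\Af(d))$ with equation $v^2=\prod_{i=1}^nf(x_i)$. Then $D=Y_1$ is a smooth curve of genus $h=N-1=2g+1$. Multiplying the pairs $(f,v)$ gives maps $Y_d\times Y_{d'}\to Y_{d+d'}$. For $d\geq1$ they identify $Y_d$ with the quotient of $D^d$ by the permutations of the factors and the even products of hyperelliptic involutions. Hence the part of $H_*(Y_d,\QQ)$ which is anti-invariant under $v\mapsto-v$ is $\bigwedge^dH$, where $H=H_1(D,\QQ)$. Projection to the anti-invariant parts turns multiplication into the wedge product.

The map $X_{d,x}\to Y_d$ given by $v=\prod y_i$ is the quotient by the even products of the $\sigma_i$, and it has degree $2^{n-2}$. We identify $\HH_d$ with $\bigwedge^dH$ by pushforward along this map.

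If $q$ is the quotient map for a faithful action of a finite group $G$, then $q_*\alpha\cdot q_*\beta=\sum_{\varphi\in G}\alpha\cdot\varphi_*\beta$. Apply this to both quotients. We find that the intersection form of $X_{d,x}$ on $\HH_d$ is
\begin{equation}\label{pairing}
(\alpha_1\wedge\dots\wedge\alpha_d)\cdot(\beta_1\wedge\dots\wedge\beta_d)=\pm\frac{2^{d-1}}{2^{n-2}}\det(\alpha_i\cdot\beta_j),
\end{equation}
with a sign which depends only on $d$.

We write $\xi^{(s)}=\xi^s/s!$. Let $\theta\in\bigwedge^2H$ be the anti-invariant part of the class of the curve $\{(u^2,\prod u(x_i))\}\subset Y_2$. The diagonal of $D^2$ maps onto this curve with degree $2$. So $\theta=\theta_1+\dots+\theta_h$, where $\theta_j=a_j\wedge b_j$ and $(a_j,b_j)$ is a symplectic basis of $H$, with a suitable sign convention. The product map $(\PP^1)^s\to\PP^s$ has degree $s!$, so $E_s$ is multiplication by $\theta^{(s)}$.

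Let $\partial$ be the contraction with the symplectic form, normalized by $\partial\theta_j=1$. It satisfies the usual relation
\begin{equation}\label{sl2}
\partial(\theta\xi)=\theta\,\partial\xi+(h-d)\xi\qquad\text{for }\xi\in{\textstyle\bigwedge^d}H .
\end{equation}
Multiplication by $\theta$ is injective on $\bigwedge^dH$ for $d<h$, and in particular for $d=\ell-2$. Since $F_s$ is the adjoint of $E_s$, formula \eqref{pairing} gives
\[
F_s=\pm4^s\partial^{(s)} .
\]
Now $h-\ell=2r-1$, and we compute modulo multiples of $\theta$ using \eqref{sl2}. If $s>r$, then $\partial^{(r)}\theta^{(s)}\equiv0$. If $r=1$, then $\partial\theta\equiv1$, so $c_1=\pm4$. If $r=2$, then $\partial^{(2)}\theta\equiv2\partial$ and $\partial^{(2)}\theta^{(2)}\equiv3$, so $c_1=\pm8$ and $c_2=\pm48$. This proves the first congruence.

Suppose now that $x_{N+i}=-x_i$ for all $i$. Then $D$ has equation $v^2=\prod_{i\le N}(a^2-x_i^2)$. It carries the involution $\tau(a,v)=(-a,v)$, whose quotient has genus $g$. Choose the symplectic basis so that $\tau$ acts on $a_j$ and $b_j$ by a sign $\epsilon_j$. Then $\sum\epsilon_j=g-(g+1)=-1$. Put $\eta=\sum\epsilon_j\theta_j$.

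Let $P_d\simeq\PP^{d/2}$ be the subvariety of $Y_d$ formed by the pairs $(f,\prod_{i\le N}f(x_i))$ with $f$ even. The graph of $\tau$ has class $2\eta$ in $\bigwedge^2H$, and it maps onto $P_2$ with degree $4$. So $P_2$ has class $\eta/2$, and by multiplication $P_d$ has class $(\eta/2)^{(d/2)}$. Since $N$ is even, each of the two parts $\epsilon=\pm1$ of $B_{d,x}$ maps onto $P_d$, with degree $2^{N-1}$. Therefore
\begin{equation}\label{classB}
[B_{d,x}]^-=2^{N-d/2}\,\eta^{(d/2)} .
\end{equation}
The element $\eta^{(j)}$ is the $j$-th elementary symmetric function of the $\epsilon_i\theta_i$. The operator $\partial$ sends a product of distinct $\theta_i$ to the sum of the products obtained by omitting one factor. It follows that
\[
\partial\eta^{(j)}=\Bigl(\sum_i\epsilon_i\Bigr)\eta^{(j-1)}-\theta\eta^{(j-2)}=-\eta^{(j-1)}-\theta\eta^{(j-2)} .
\]
Hence $\partial\eta^{(g+1)}\equiv-\eta^{(g)}$. Using \eqref{sl2} and $h-2(g-1)=3$, we also get $\partial^2\eta^{(g+1)}\equiv(1-3)\eta^{(g-1)}$. So $\partial^{(r)}\eta^{(N/2)}\equiv-\eta^{(\ell/2)}$ for both values of $r$. Together with \eqref{classB} and $F_r=\pm4^r\partial^{(r)}$, this gives the second congruence.
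\end{proof}

\begin{proposition}\label{half}
If $[B]=0$ in $\CH(V_{g,n})$, then there is an integral class $\beta\in\CH(X_\ell^\circ)$ such that $[B_\ell]^-=2\beta^-$ in $H^*(X_\ell^\circ,\QQ)$.
\end{proposition}

\begin{proof}
By localization, $[B_N]$ is an integral combination of classes of subvarieties $Z\subset X_N\setminus X_N^\circ$. If $y_i$ vanishes on $Z$, then $Z$ is fixed by $\sigma_i$, and $[Z]^-=0$. For the same reason $(w\alpha)^-=0$ for every $\alpha\in\CH(X_N)$.

If no $y_i$ vanishes on $Z$, then over the function field of $Z$ we can write $f=u^2f_1$, with $s=\deg u\geq1$ and $u(x_i)\neq0$ for all $i$. The point $\bigl(u,(f_1,(y_i/u(x_i))_i)\bigr)$ lifts the generic point of $Z$ along $\pi_s$. So $[Z]$ lies in the image of $\pi_{s*}$. The ring $\CH(\PP^s\times X_{N-2s})$ is generated over $\CH(X_{N-2s})$ by $\pi_s^*w$, which is the sum of the two hyperplane classes. By the projection formula, $[Z]$ lies in the image of $E_s$ modulo multiples of $w$. We conclude that
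\begin{equation}\label{sumE}
[B_N]^-=\sum_{s\geq1}E_s\beta_s^-\qquad\text{for some }\beta_s\in\CH(X_{N-2s}).
\end{equation}

As $x$ varies, the spaces $\HH_d$ form a local system on $M$. By Lemma \ref{fibre} and Poincar\'e duality on the fibres, $(R\varpi_*\QQ)^-=\HH_d[-d]$. So $H^i(X_d,\QQ)^-=H^{i-d}(M,\HH_d)$. The operators $E_s$ and $F_s$ come from correspondences over $M$, hence they act on these groups through the maps of local systems computed above. Similarly, $[B_d]^-$ is the Gysin pushforward along $M^\kappa\subset M$ of the section $x\mapsto[B_{d,x}]^-$.

Apply $F_r$ to \eqref{sumE}. By Lemma \ref{fibre}, the class
\[
\pm2^r[B_\ell]^--\sum_{s=1}^rc_s\,(F_{r-s}\beta_s)^-
\]
maps to zero in $H^*(M,\HH_\ell/E_1\HH_{\ell-2})$. By the long exact sequence it lies in $E_1H^*(X_{\ell-2},\QQ)$. The image of $\pi_1$ is disjoint from $X_\ell^\circ$, so the class vanishes on $X_\ell^\circ$. Since $2^{r+1}$ divides every $c_s$, dividing by $2^r$ gives the statement.
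\end{proof}

\begin{proposition}\label{nohalf}
There is no class $\beta\in\CH(X_\ell^\circ)$ such that $[B_\ell]^-=2\beta^-$ in $H^*(X_\ell^\circ,\QQ)$.
\end{proposition}

\begin{proof}
Let $T\subset T_{\gamma,N}$ be a dense open subset, stable under the $\sigma_i$, on which the tangent line at the point at infinity is trivial. Glue two curves of $T$ at their points at infinity, and number the marked points of the second one from $N+1$ to $2N$. This identifies $T\times T$ with an open subset of a boundary divisor in the closure of $\sH_{2\gamma,n}$ in $\overline{\sM}_{2\gamma,n}$. The union
\[
V'=X_\ell^\circ\cup(T\times T)
\]
is open in this closure, and the pointed curves it parametrizes have no automorphisms. The $\sigma_i$ and $\kappa$ act on $V'$.

The glued curves remain stable after forgetting the marked points. On the deformation $uv=s$ of the node, the hyperelliptic involution acts by $(u,v,s)\mapsto(-u,-v,s)$. Hence $V'$ is smooth, and $s$ is a local equation of $T\times T$ (see \cite{CH}). The normal bundle of $T\times T$ is the tensor product of the two tangent lines at the node, so it is trivial. By the Gysin sequence, a cohomology class on $V'$ which vanishes on $X_\ell^\circ$ restricts to zero on $T\times T$.

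The involution $\kappa$ exchanges the two factors of $T\times T$. Along the diagonal $\Delta_T$ it exchanges $u$ and $v$, so it acts trivially on the normal line of $T\times T$. The fixed locus of $\kappa$ in $V'$ is therefore smooth and meets $T\times T$ transversally along $\Delta_T$. Its intersection with $X_\ell^\circ$ is $B_\ell\cap X_\ell^\circ$.

Suppose that $\beta$ exists. We may assume that it has the same codimension as $B_\ell$, which is $\dim T$. Extend it to $V'$, and let $\Psi\in\CH^{\dim T}(T\times T)$ be the restriction of this extension. By the above,
\[
[\Delta_T]^-=2\Psi^-\qquad\text{in }H^*(T\times T,\QQ).
\]
Each $\sigma_i$ acts on $\Omega(T)$ by $-1$. Indeed an invariant form descends to $T/\sigma_i$, which is ruled by the lines on which only $x_i$ varies. So $\Psi^-$ acts on $\Omega(T)$ in the same way as $\Psi$, and $[\Delta_T]^-$ acts as the identity. Thus the integral class $\Psi$ acts as multiplication by $1/2$ on the nonzero space $\Omega(T)$. This contradicts Lemma \ref{act}.
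\end{proof}

Propositions \ref{half} and \ref{nohalf} together prove Theorem \ref{tors}.

\end{document}
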